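\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{Free diffusions and matrix models\\ satisfying a logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ra}{\mathcal R}
\newcommand{\Rsa}{\mathcal R^m_{\rm sa}}
\newcommand{\Fa}{\mathcal F}
\newcommand{\Ia}{\mathcal I}
\newcommand{\Ga}{\mathcal G}
\newcommand{\Ea}{\mathcal E}
\newcommand{\Ma}{\mathcal M}
\newcommand{\Na}{\mathcal N}
\newcommand{\mo}{\mathfrak m}
\newcommand{\half}{\tfrac12}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
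\newcommand{\dv}{\operatorname{div}}
\newcommand{\LF}{L(\mathbb F_m)}

\begin{document}
\maketitle

\begin{abstract}
We consider Hermitian multi-matrix models with a confining potential $V$, with no convexity or smallness assumption. We suppose only that the Gibbs measures satisfy a logarithmic Sobolev inequality with a fixed constant for infinitely many matrix sizes. Equivalently, their Langevin dynamics relax in entropy at a dimension-free exponential rate.

We prove that the Schwinger--Dyson equation then has a unique bounded Connes-embeddable solution $\tau_V$. It is the limit of the matrix model, and it attracts the free diffusion exponentially fast. Its von Neumann algebra embeds into the free group factor $\LF$, and contains it. Its $C^*$-algebra has no non-trivial projection, so every polynomial in the matrices has a one-cut limit. Thus the uniqueness and connectivity theorems of Guionnet and Shlyakhtenko hold throughout the fast mixing regime, and in that regime Voiculescu's question on free Gibbs laws has a positive answer up to mutual embedding.
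\end{abstract}

\section{Introduction}

To a self-adjoint polynomial $V$ in $m\ge2$ non-commuting variables one attaches the Gibbs measure
\begin{equation}\label{gibbs}
d\mu^N_V(X)=\frac1{Z_N}\,e^{-N\Tr V(X_1,\dots,X_m)}\,dX_1\cdots dX_m
\end{equation}
on $m$-tuples of $N\times N$ Hermitian matrices. In combinatorics and physics such integrals count coloured maps. In free probability they are the random matrix models for solutions of the Schwinger--Dyson equation
\begin{equation}\label{SD}
\tau\otimes\tau(\partial_iP)=\tau(D_iV\,P),\qquad P\in\C\langle X_1,\dots,X_m\rangle,\quad 1\le i\le m .
\end{equation}
Three questions have guided the subject. Does \eqref{SD} determine the large $N$ limit? Are the limiting spectra connected, as is needed to solve the equation when there is a single matrix? And, as Voiculescu asked, is the von Neumann algebra of the limit a free group factor for a fairly general $V$?

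The first question was settled for small perturbations of the quadratic potential in \cite{GM}. Guionnet and Shlyakhtenko \cite{GS} answered the first two when $V$ is strictly convex in an operator sense, and gave evidence for the third by proving the Haagerup property. Free transport later identified the von Neumann algebra near the quadratic potential \cite{GS2,JLS} and for classes of convex potentials \cite{DGS,J}. More recently, Diez \cite{Di} obtained an embedding into $L(\mathbb F_2)$ under a positive curvature condition, and asymptotic expansions of the transport maps were proved in \cite{JNP}. Non-convex potentials remain largely out of reach, apart from exactly solvable models and the low temperature results of \cite{GM2}.

The convex theory rests on curvature. In \cite{GS} it makes two solutions of the free stochastic differential equation
\begin{equation}\label{sde}
dX_t=dS_t-\half DV(X_t)\,dt
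\end{equation}
approach each other when they are driven by the same free Brownian motion. But convexity is destroyed by changes of variables which affect none of the three questions, so it cannot be the real reason for the answers.

We show here that fast mixing of the matrix model is reason enough. Our hypothesis is a logarithmic Sobolev inequality for \eqref{gibbs} with a constant independent of $N$. It is a statement about classical entropy, and it provides no coupling, no transport map and no control of operator norms. From it we deduce positive answers to the first two questions, and to the third up to mutual embedding.

The proof has three parts. First we pass the inequality to the limit $N=\infty$. For one matrix this is due to Biane \cite{Bi}, after Biane and Speicher \cite{BS2}; see also \cite{HU} for transport inequalities with separable convex potentials. In several variables there is an obstacle. The classical Fisher information of a matrix model only bounds the free Fisher information of its limit from above, which is the wrong direction. Nor can one go through the non-microstates entropy, which differs from the microstates one \cite{OA,J2}. We argue instead at a minimizer of a penalized Fisher information, as in comparison principles for Hamilton--Jacobi equations on spaces of measures \cite{FK,CKT}.

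Next we read the resulting inequality as a lower bound on the slope of the entropy, as Otto and Villani did \cite{OV}; see also \cite{BB}. We apply Ekeland's principle \cite{Ek} in the $L^2$ space of a \emph{fixed} von Neumann algebra, and this produces solutions of \eqref{SD} inside that algebra.

Finally, we add a proportion $\theta$ of new rows and columns to a solution and let \eqref{sde} absorb them. To first order in $\theta$ this is a finite rank perturbation, and the mass below a spectral gap turns out to be an integer spectral shift. The argument is in the spirit of Connes' Fredholm module proof \cite{Co} of the Pimsner--Voiculescu theorem \cite{PV}, and of the infinitesimal description of finite rank perturbations in \cite{Sh}. Unlike \cite{GS}, it does not use \cite{PV}.

We do not prove that the von Neumann algebra is isomorphic to $\LF$. Nor do we extend the results of \cite{GS} on exactness, analyticity, and convergence of the free energy and of operator norms.

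\subsection{Setting, notation and main results.}

We allow resolvents in the potential, since we need them anyway as test functions. Let $\Aa$ be the algebraic free product of $m$ copies of the algebra of rational functions whose finite poles lie in $\{|\Im z|\ge1\}$. It is spanned by words in the letters $X_i$ and $(X_i-z)^{-1}$, $|\Im z|\ge 1$. An element has \emph{degree at most $k$} if it is a combination of words with at most $k$ letters of the first kind. Let $\Ra$ be the subalgebra of elements of degree $0$, and $\Rsa$ the set of $m$-tuples of its self-adjoint elements. The derivation $\partial_i:\Aa\to\Aa\otimes\Aa$ sends $f(X_j)$ to $1_{i=j}\frac{f(x)-f(y)}{x-y}$. If $\partial_iP=\sum b\otimes c$, then $D_iP=\sum cb$.

A \emph{tuple} is an $m$-tuple $X$ of self-adjoint operators affiliated with a tracial von Neumann algebra $(\Ma,\tau)$. On matrices we use $\tau=\tr=N^{-1}\Tr$. A tuple is \emph{embeddable} if $W^*(X)$ embeds into an ultrapower of the hyperfinite II$_1$ factor. Free products of embeddable algebras are embeddable \cite{V98}. We write
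$$\langle X,Y\rangle=\sum_i\tau(X_iY_i),\qquad \|X\|_2^2=\langle X,X\rangle,\qquad \|X\|_\infty=\max_i\|X_i\|,\qquad \mo_q(X)=\sum_i\tau(|X_i|^q),$$
and $X^k=(X_1^k,\dots,X_m^k)$. The \emph{conjugate variable} of $X$ \cite{V5}, when it exists, is the tuple $\xi\in L^2(W^*(X))^m$ such that $\tau(\xi_ig(X))=\tau\otimes\tau(\partial_ig(X))$ for all $g\in\Ra$. If $X$ is bounded, it is equivalent to test on polynomials. Thus \eqref{SD} says that $\xi=DV(X)$.

We call a self-adjoint $V\in\Aa$ \emph{confining} if there are $c_0>0$ and $R_0\ge0$ such that
\begin{equation}\label{C}\tag{C}
\langle DV(X),X^{q-1}\rangle\ge c_0\,\mo_q(X)-R_0^q
\end{equation}
for all even $q\ge2$ and all tuples of Hermitian matrices. This is a variant of the trapping condition of \cite{GM2}, and it only concerns large fields (see Remark \ref{ex}).

For a probability measure $\nu$ on tuples of $N\times N$ Hermitian matrices, put
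$$H(\nu)=\frac1{N^2}\int\log\frac{d\nu}{d\mu_V^N}\,d\nu,\qquad
I(\nu)=\int\Big\|\frac1{N^2}\nabla\log\frac{d\nu}{d\mu_V^N}\Big\|_2^2\,d\nu ,$$
where the gradient refers to $\langle\cdot,\cdot\rangle$. We call $\nu$ \emph{invariant} if it is invariant under simultaneous unitary conjugation. Our hypothesis is that there are $\rho>0$ and an infinite set $\Na$ of integers such that, for $N\in\Na$,
\begin{equation}\label{LS}\tag{LS}
2\rho\,H(\nu)\le I(\nu)\quad\text{for all invariant $\nu$ with a smooth positive density.}
\end{equation}
This amounts to the decay of $H$ at rate $e^{-\rho t}$ along the matrix version of \eqref{sde}, started from any invariant measure \cite{BGL}. The three theorems below assume \eqref{C} and \eqref{LS}.

\begin{theo}\label{main1}
\begin{enumerate}
\item[(i)] Exactly one law $\tau_V$ of a bounded embeddable tuple satisfies \eqref{SD}. For every polynomial $P$, $\tr P(X)$ converges to $\tau_V(P)$ in probability under $\mu^N_V$, as $N\to\infty$ along all integers.
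\item[(ii)] For every bounded embeddable $X_0$, free from the Brownian motion, \eqref{sde} has a global solution, bounded in norm uniformly in time. There are $C<\infty$ and tuples $Y_t\in W^*(X_t)^m$ with law $\tau_V$ such that $\|X_t-Y_t\|_2\le Ce^{-\rho t/2}$ for $t\ge1$.
\end{enumerate}
\end{theo}

Let $A_V$ and $M_V$ be the $C^*$-algebra and the von Neumann algebra generated by a tuple with law $\tau_V$.

\begin{theo}\label{main2}
If $X$ is a bounded embeddable tuple with conjugate variable $\xi$, then
\begin{equation}\label{stab}
\inf\big\{\|X-Y\|_2:\ Y\in W^*(X)^m\text{ has law }\tau_V\big\}\le\rho^{-1}\|DV(X)-\xi\|_2 .
\end{equation}
There are trace-preserving embeddings $M_V\subset\LF$ and $\LF\subset M_V$. In particular $M_V$ is a strongly solid II$_1$ factor with the Haagerup property.
\end{theo}

\begin{theo}\label{main3}
For every $k$, the trace $\Tr\otimes\tau_V$ takes integer values on the projections of $M_k(A_V)$.
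\end{theo}

\begin{cor}\label{conn}
The only projections of $A_V$ are $0$ and $1$, and every element of $A_V$ has connected spectrum. For every self-adjoint polynomial $P$, the support of the limiting spectral measure of $P(X)$ under $\mu_V^N$ is an interval.
\end{cor}

Read backwards, these are statements about all confining potentials. Suppose that \eqref{SD} has two bounded embeddable solutions, or one under which some polynomial has a disconnected spectrum, or one whose von Neumann algebra does not embed into $\LF$. Then the optimal constants in \eqref{LS} tend to $0$.

\begin{rmk}\label{ex}
(a) Condition \eqref{C} holds for $V=\sum_iX_i^d+W$, with $d$ even and $W$ any self-adjoint polynomial of degree less than $d$. Indeed, by H\"older's inequality the left side is at least $d\,\mo_{q+d-2}-C\sum_{k\le d-2}\mo_{q-1+k}$. The condition is preserved when one adds terms $-\lambda[X_i,X_j]^2$ with $\lambda\ge0$, because $x^{q-1}$ is increasing.

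(b) By the Bakry--\'Emery criterion, \eqref{LS} holds if $\tr V-\frac\rho2\|\cdot\|_2^2$ is convex. However, it puts no bound on the Hessian. Let $f(x)=\frac1{4k}\cos(2k\arctan x)$, a rational function with poles at $\pm i$, and let $V=\half X_1^2+\half(X_2-f(X_1))^2$. We have $|f|\le\frac14$, and $\partial f$ has projective tensor norm at most $\half$. This gives \eqref{C} with $c_0=\frac14$ and $R_0=1$. It also gives \eqref{LS} with $\rho=\frac49$, since $\mu_V^N$ is the image of the Gaussian measure under the $\frac32$-Lipschitz map $(G_1,G_2)\mapsto(G_1,G_2+f(G_1))$. Yet at the scalar point $(0,-1)$ the second derivative of $V$ in $x_1$ equals $\frac34-k$.
\end{rmk}

\section{A priori estimates for the matrix model and the free diffusion}

From now on \eqref{C} and \eqref{LS} are in force. We fix an integer $d\ge2$ bounding the degree of $V$, and set $p=4d$. The variational arguments below lead to unbounded tuples, so we begin with those.

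The \emph{law} of a tuple $X$ is the functional $g\mapsto\tau(g(X))$ on $\Ra$. It determines $(W^*(X),\tau,X)$. Laws carry the topology of pointwise convergence, and we regard functions of laws as functions of tuples. Let $\Sigma_C$ be the set of embeddable laws with $\mo_p\le C$, and let $\Sigma=\bigcup_C\Sigma_C$. For $h\in\Aa^m$, evaluated at $X$, we put
$$\dv_Xh=\sum_i\tau\otimes\tau(\partial_ih_i),\qquad
\ell_X(h)=\langle DV,h\rangle-\dv_Xh,\qquad
\|\partial h\|_2^2=\sum_{i,j}\|\partial_jh_i\|^2_{L^2(\tau\otimes\tau)} .$$
A law in $\Sigma$ is called a \emph{solution} if $\ell$ vanishes on $\Rsa$. For bounded tuples this is \eqref{SD}.

\begin{lem}\label{unb}
\begin{enumerate}
\item[(a)] The laws with $\mo_q\le C$ form a compact metrizable set, in which the embeddable laws are closed. On this set $\mo_q$ is lower semicontinuous, and $\tau(P)$ is continuous for $P\in\Aa$ of degree less than $q$.
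\item[(b)] If $X$ has a conjugate variable $\xi$ and $\mo_{2k}(X)<\infty$, then $\dv_Xh=\langle\xi,h\rangle$ for all $h\in\Aa^m$ of degree at most $k$.
\item[(c)] Suppose that $\mo_p(X)<\infty$ and $|\langle X^{p-1},h\rangle|\le C(\|h\|_2+\|\partial h\|_2)$ for all $h\in\Rsa$. Then $\mo_{2p-2}(X)<\infty$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
For $0<\delta\le1$ let $\chi_\delta(x)=x/(1+\delta x^2)$, so that $\chi_\delta(X_i)\in\Ra$. With $u=(1+\delta x^2)^{-1}$ and $v=\sqrt\delta\,xu$ we have $\partial\chi_\delta=u\otimes u-v\otimes v$. In particular $|\partial\chi_\delta|\le1$ on $\R^2$.

(a) Laws are the tracial states on the full free product of $m$ copies of $C(\R\cup\{\infty\})$ which give no mass to infinity. The conditions $\mo_q\le C$ and embeddability are closed among all tracial states. If each letter $X_i$ of a word of degree less than $q$ is replaced by $\chi_\delta(X_i)$, then by H\"older's inequality the trace converges as $\delta\to0$, uniformly on $\{\mo_q\le C\}$.

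(b) Make the same replacement in $h$. The resulting tuples converge to $h$ in $L^2$. Their divergences converge as well, because $u\to1$ and $v\to0$ boundedly.

(c) Take $h_i=\chi_\delta(X_i)^{p-1}$. Then $\langle X^{p-1},h\rangle\ge\|h\|_2^2$. Moreover
$$|\partial_ih_i(x,y)|\le(p-1)\max(|\chi_\delta(x)|,|\chi_\delta(y)|)^{p-2},$$
so $\|\partial h\|_2\le C'\|h\|_2^{(p-2)/(p-1)}$. Hence $\|h\|_2$ stays bounded as $\delta\to0$.
\hfill$\square$\medskip

The \emph{free Fisher information} of $X$ is
$$\Phi(X)=\sup_{h\in\Rsa}\big(2\dv_Xh-\|h\|_2^2\big).$$
It equals $\|\xi\|_2^2$ if $\xi$ exists, and $+\infty$ otherwise. On $\Sigma$ we define
\begin{equation}\label{defI}
\Ia(X)=\Phi(X)+Q(X),\qquad Q(X)=\|DV(X)\|_2^2-2\dv_XDV .
\end{equation}
By Lemma \ref{unb}, $\Ia(X)=\|DV(X)-\xi\|_2^2$ when $\xi$ exists. On each $\Sigma_C$ the function $Q$ is continuous and $\Ia$ is lower semicontinuous.

By truncation, an embeddable law with $\mo_q<\infty$ is the limit of a sequence of $N\times N$ matrix tuples, $N=1,2,\dots$, along which $\mo_q$ converges too. Therefore \eqref{C} extends to embeddable tuples with $\mo_{q+d}<\infty$. Since $\dv_XX^{q-1}\le(q-1)\mo_{q-2}(X)$, these tuples satisfy
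\begin{equation}\label{lyap}
\ell_X(X^{q-1})\ge\half c_0\,\mo_q(X)-C_q\qquad(q\text{ even}).
\end{equation}

\begin{lem}\label{matrix}
Under $\mu^N_V$ we have $\sup_N\E\,\mo_q(X)<\infty$ for every $q$, and $\E\,\ell_X(h)^2=O(N^{-2})$ for every $h\in\Rsa$.
\end{lem}

\noindent{\bf Proof.}
For fixed $N$, \eqref{C} with $q=2$ shows that $\tr V$ grows at least quadratically, so we may integrate by parts. The gradient of $\tr V$ is $DV$, and the Euclidean divergence of $X\mapsto h(X)$ is $N^2\dv_Xh$. Hence
$$\E[F\,\ell_X(h)]=N^{-2}\,\E\langle\nabla F,h\rangle$$
for self-adjoint $h\in\Aa^m$ and smooth $F$ which, together with its gradient, has polynomial growth. Take first $F=1$ and $h=X^{q-1}$, and use \eqref{lyap}. Then take $F=\ell_X(h)$.
\hfill$\square$

\begin{lem}\label{diff}
For every $R$ there is $K$ with the following property. If $X_0$ is embeddable and $\|X_0\|_\infty\le R$, then \eqref{sde} has a unique global solution, and $\|X_t\|_\infty\le K$ for all $t$.
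\end{lem}

\noindent{\bf Proof.}
The drift is locally Lipschitz in norm, so a unique solution exists as long as its norm stays bounded. It lies in $W^*(X_0)*L(\mathbb F_\infty)$, hence is embeddable. For even $q$, the free It\^o formula \cite{BS} and \eqref{C} give
$$\frac2q\,\frac d{dt}\mo_q(X_t)\le-c_0\mo_q(X_t)+R_0^q+\sum_i\sum_{k=0}^{q-2}\tau(X_{t,i}^k)\,\tau(X_{t,i}^{q-2-k}).$$
We show by induction on even $q\ge2$ that $\mo_q(X_t)\le K^q(q+1)^{-2}$. By the induction hypothesis and the Cauchy--Schwarz inequality, $|\tau(X_{t,i}^k)|\le2K^k(k+1)^{-2}$ for $0\le k\le q-2$. The double sum is then at most $CmK^{q-2}(q+1)^{-2}$, with $C$ universal. Thus
$$\mo_q(X_t)\le\max\big\{mR^q,\ c_0^{-1}\big(R_0^q+CmK^{q-2}(q+1)^{-2}\big)\big\}.$$
This closes the induction if $K$ is large, independently of $q$. Let $q\to\infty$.
\hfill$\square$

\section{Variations of the entropy and of the Fisher information}

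We shall move a tuple $X$ in two ways: to $X+\eta h(X)$ with $h\in\Rsa$, and to $X+\sqrt sS$ with $S$ a standard semicircular $m$-tuple free from $X$. Both moves preserve $\Sigma$.

\subsection{The entropy.}

A \emph{model} of a tuple $X$ with law in $\Sigma$ is a sequence of random matrix tuples $X^N$ with invariant distributions $\nu_N$, indexed by an infinite subset of $\Na$, such that the law of $X^N$ converges in probability to that of $X$ and $\E\,\mo_{p-2}(X^N)\to\mo_{p-2}(X)$. We set
$$\Fa(X)=\inf\big\{\limsup_NH(\nu_N):\ (\nu_N)\text{ comes from a model of }X\big\}\in[0,\infty].$$
This is a version of the microstates free entropy relative to $V$.

Given the convergence of the laws, the moment condition says that the $|X_i^N|^{p-2}$ are uniformly integrable for $\E\circ\tr$. It is therefore preserved when one adds GUE matrices, or matrices of bounded norm, to $X^N$. By Lemma \ref{unb}(a) and H\"older's inequality, the expectation of any product of traces of total degree less than $p-2$ converges along a model. Note that $2d<p-2$.

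\begin{lem}\label{ent}
The function $\Fa$ is lower semicontinuous on each $\Sigma_C$. Let $X$ have its law in $\Sigma$.
\begin{enumerate}
\item[(a)] For $h\in\Rsa$, we have $\Fa(X+\eta h(X))\le\Fa(X)+\eta\,\ell_X(h)+O(\eta^2)$ as $\eta\to0$.
\item[(b)] For $s>0$, $\Fa(X+\sqrt sS)$ is finite. If $\Fa(X)$ is finite, then as $s\downarrow0$
$$\Fa(X+\sqrt sS)\le\Fa(X)+s\big(\half\ell_X(DV)-\rho\,\Fa(X)\big)+o(s).$$
\item[(c)] If $X$ is bounded and $X_t$ solves \eqref{sde} with $X_0=X$, then for $t>0$ the entropy $\Fa(X_t)$ is finite and at most $e^{-\rho t}\Fa(X)$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}
Lower semicontinuity follows by a diagonal argument, since $\mo_{p-2}$ is continuous on $\Sigma_C$.

(a) The map $h$ is bounded in norm and Lipschitz for $\|\cdot\|_2$, uniformly in $N$. So for small $\eta$ the map $\mathrm{id}+\eta h$ is an equivariant diffeomorphism, and the logarithm of its Jacobian is $N^2(\eta\dv h+O(\eta^2))$. For $g\in\Ra$, expanding the resolvents in Neumann series shows that $g\circ(\mathrm{id}+\eta h)$ is a uniform limit of elements of $\Ra$. Hence a model of $X$ is mapped to a model of $X+\eta h(X)$. By the change of variables formula, $H$ changes by
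$$\eta\,\E\,\ell_{X^N}(h)+O\big(\eta^2(1+\E\,\mo_d(X^N))\big).$$

(b) and (c). Put $\beta=0$ in case (b). In case (c) put $\beta(X)=DV(\psi(X_1),\dots,\psi(X_m))$, where $\psi\in C_c^\infty(\R)$ is real and equal to the identity on $[-K,K]$, with $K$ as in Lemma \ref{diff}. In both cases $\beta$ is bounded in norm, and Lipschitz for $\|\cdot\|_2$ and for $\|\cdot\|_\infty$. Starting from a model of $X$, solve
$$dX^N_t=dB^N_t-\half\beta(X^N_t)\,dt,$$
where $B^N$ is the Hermitian Brownian motion with generator $\frac1{2N^2}\Delta$. Let $\nu_t$ be the distribution of $X^N_t$. It is invariant, with a smooth positive density for $t>0$.

The Euler scheme converges in $\|\cdot\|_2$ uniformly in $N$. By truncation of the initial condition and asymptotic freeness \cite{V98}, $X^N_t$ is therefore a model of the solution $\tilde X_t$ of the corresponding free equation. In case (b), $\tilde X_t$ has the law of $X+\sqrt tS$. In case (c), $\tilde X_t=X_t$.

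We check finiteness first. Let $\mathrm{Ent}$ denote differential entropy, with Lebesgue measure normalized by $\|\cdot\|_2$. Take as initial model a deterministic approximating sequence, conjugated by a Haar unitary. By Girsanov's theorem, conditionally on $X_0^N$, the relative entropy of $X^N_t$ with respect to $X_0^N+B^N_t$ is $O(N^2)$. Hence $\mathrm{Ent}(\nu_t)\ge-mN^2\log N-O(N^2)$. By Lemma \ref{matrix} and the maximal entropy property of Gaussian measures, $\mathrm{Ent}(\mu^N_V)\le-mN^2\log N+O(N^2)$. So
$$H(\nu_t)=N^{-2}\big(\mathrm{Ent}(\mu^N_V)-\mathrm{Ent}(\nu_t)\big)+\int\tr V\,d(\nu_t-\mu_V^N)$$
is bounded in $N$.

Now take any model with $H(\nu_0)<\infty$, and put $r_t=N^{-2}\nabla\log(d\nu_t/d\mu^N_V)$. The Fokker--Planck equation says that $\nu_t$ is transported by the field $-\half(r_t-DV+\beta)$. The usual entropy dissipation identity is thus
$$\frac d{dt}H(\nu_t)=-\half I(\nu_t)+\half\,\E\langle r_t,DV-\beta\rangle .$$

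In case (b), integration by parts gives $\E\langle r_t,DV\rangle=\E\,\ell_{X^N_t}(DV)$. Using \eqref{LS}, integrating in time and letting $N\to\infty$, we obtain
$$\Fa(\tilde X_s)\le e^{-\rho s}\Fa(X)+\half\int_0^se^{-\rho(s-t)}\ell_{\tilde X_t}(DV)\,dt .$$
The integrand is continuous, and (b) follows.

In case (c), for $0<\varepsilon<1$ the derivative of $H(\nu_t)$ is at most
$$-(1-\varepsilon)\rho H(\nu_t)+\frac1{8\varepsilon}\,\E\|(DV-\beta)(X_t^N)\|_2^2 .$$
The last expectation is bounded, locally uniformly in $t$. It tends to $0$ as $N\to\infty$, because $\|X_t\|_\infty\le K$. Let $N\to\infty$ and then $\varepsilon\to0$.
\hfill$\square$

\subsection{The Fisher information.}

Formally, $\Phi$ decreases at rate $\|\partial\xi\|_2^2$ under the second move, and at rate $2\langle\partial\xi,\partial h\rangle$ under the first. The next lemma says as much of this as we need, without assuming that $\xi$ is differentiable.

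\begin{lem}\label{fisher}
Let $X$ have a conjugate variable $\xi$. Then $\Phi(X+\sqrt sS)\le\Phi(X)$ for small $s$. There is a linear form $\Ea$ on $\Rsa$ such that
\begin{equation}\label{pushPhi}
\Phi(X+\eta h(X))\le\Phi(X)-2\eta\,\Ea(h)+O(\eta^2).
\end{equation}
Suppose moreover that
$$\Lambda^2:=\limsup_{s\downarrow0}\frac{\Phi(X)-\Phi(X+\sqrt sS)}s<\infty .$$
Then $|\Ea(h)|\le\Lambda\|\partial h\|_2$ for all $h$, and there are $h^{(k)}\in\Rsa$ with $h^{(k)}(X)\to\xi$ in $L^2$ and $\limsup_k\|\partial h^{(k)}\|_2\le\Lambda$.
\end{lem}

\noindent{\bf Proof.}
{\it Step 1: Integration by parts.}
We multiply tensors by the rule $(b\otimes c)(b'\otimes c')=bb'\otimes c'c$, and write $(b\otimes c)^t=c\otimes b$. For $m$-tuples of tensors let $[a,w]=\sum_j\tau\otimes\tau(w_ja_j^t)$. Up to an antiunitary map, this is the scalar product of $L^2(\tau\otimes\tau)^m$.

If $a\in(\Ra\otimes\Ra)^m$ has the single non-zero entry $a_j=b\otimes c$, set
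$$a\#S=bS_jc,\qquad \partial^*a=b\xi_jc-(1\otimes\tau)(\partial_jb)\,c-b\,(\tau\otimes1)(\partial_jc),$$
as in \cite{V5}, and extend linearly. Then $\|a\#S\|_2=\|a\|_2$, and $a\#S$ is orthogonal to $L^2(W^*(X))$.

Let $\Ra\langle S\rangle$ be the algebra of polynomials in $S$ with coefficients in $\Ra$. Extend $\partial$ to it by $\partial S=0$, and let $\partial^S$ be the difference quotient with respect to $S$. The conditional expectation onto $W^*(X)$ is given by the Wick formula, a sum over non-crossing pairings in which the coefficients lying under an arc are traced out. This defines a $*$-preserving map $E:\Ra\langle S\rangle\to\Ra$. A coefficient lying under no arc splits the pairing in two, so $\partial E=(E\otimes E)\partial$. It follows that $\tau(\xi_jg)=\tau\otimes\tau(\partial_jg)$ for $g\in\Ra\langle S\rangle$. We also have $\tau(S_jg)=\tau\otimes\tau(\partial^S_jg)$. The Leibniz rule now gives
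\begin{equation}\label{ibp}
\tau((\partial^*a)\,g)=[a,\partial g]=[a,\partial Eg],\qquad \tau((a\#S)\,g)=[a,\partial^Sg].
\end{equation}

{\it Step 2: The first move.}
Let $Y=X+\eta h(X)$, and let $J$ be the matrix of tensors $J_{kj}=\partial_jh_k$. Define $a^{i,n}\in(\Ra\otimes\Ra)^m$ by $(a^{i,n}_j)^t=(J^n)_{ji}$. Each entry of $J^n$ is a combination of tensors of words of length $O(n)$, and the absolute values of its coefficients sum to at most $C^n$. So $\|\partial^*a^{i,n}\|_2$ grows at most exponentially in $n$, and for small $\eta$ the series
$$\zeta_i=\sum_{n\ge0}(-\eta)^n\,\partial^*a^{i,n}=\xi_i-\eta\,\partial^*a^{i,1}+O(\eta^2)$$
converges in $L^2$.

For $g\in\Ra$, the Neumann series of $g(Y)$ can be differentiated term by term. This gives $\partial_j[g(Y)]=\sum_k(\partial_kg)(Y)\,(1+\eta J)_{kj}$. By \eqref{ibp}, $\tau(\zeta_ig(Y))=\tau\otimes\tau((\partial_ig)(Y))$. The conjugate variable of $Y$ is therefore the orthogonal projection of $\zeta$, and \eqref{pushPhi} holds with
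$$\Ea(h)=\Re\sum_i\tau(\xi_i\,\partial^*a^{i,1}).$$
Note that $\sum_i\|a^{i,1}\|_2^2=\|\partial h\|_2^2$.

{\it Step 3: The second move.}
Let $s<1/4$ and $X^s=X+\sqrt sS$. For $g\in\Ra$, expand $g(X^s)$ in powers of $\sqrt s$, and let $g^n\in\Ra\langle S\rangle$ be the partial sums. Then $g^n\to g(X^s)$ in norm, while in the projective tensor norm
$$\partial g^n\to(\partial g)(X^s),\qquad \partial^Sg^n\to\sqrt s\,(\partial g)(X^s).$$
Hence the conjugate variable $\xi^s$ of $X^s$ is the projection of $\xi$ onto $L^2(W^*(X^s))^m$. Consequently
$$\Phi(X)-\Phi(X^s)=\|\xi-\xi^s\|_2^2=:s\Lambda_s^2 .$$
By \eqref{ibp} and density, we also have
\begin{equation}\label{key}
\tau((\partial^*a)\,y)=s^{-1/2}\,\tau\big((a\#S)(y-\xi_i)\big)\qquad\text{for }y\in L^2(W^*(X^s)),\ 1\le i\le m.
\end{equation}
Take $y=\xi^s_i$ and $a=a^{i,1}$, and sum over $i$. We get
$$\Big|\sum_i\tau(\xi_i^s\,\partial^*a^{i,1})\Big|\le\Lambda_s\|\partial h\|_2 .$$
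If $\Lambda<\infty$ then $\xi^s\to\xi$, which proves the bound on $\Ea$.

Finally, choose $g\in\Rsa$ with $\|g(X^s)-\xi\|_2<\sqrt s(\Lambda_s+s)$. The tensors $\partial Eg_i^n$ converge in $L^2$ to some $w^i$. By \eqref{ibp} and \eqref{key},
$$[a,w^i]=s^{-1/2}\,\tau\big((a\#S)(g_i(X^s)-\xi_i)\big)$$
for all $a$, so $\sum_i\|w^i\|_2^2<(\Lambda_s+s)^2$. For large $n$, the tuple $h=Eg^n\in\Rsa$ thus satisfies $\|\partial h\|_2\le\Lambda_s+s$ and $\|h-\xi\|_2\le\sqrt s(\Lambda_s+s)$. Let $s\to0$.
\hfill$\square$

\section{The free logarithmic Sobolev inequality and uniqueness for the Schwinger--Dyson equation}

\begin{theo}\label{freeLSI}
We have $2\rho\,\Fa\le\Ia$ on $\Sigma$.
\end{theo}

\noindent{\bf Proof.}
Let $\tau_0\in\Sigma$ satisfy $\Ia(\tau_0)<\infty$. Until the last step we also assume that $\Fa(\tau_0)<\infty$.

{\it Step 1: A penalized problem.}
Choose self-adjoint $g_1,g_2,\ldots\in\Ra$ whose traces determine the topology on laws. For $n\ge1$ put
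$$U_n(\tau)=n\sum_{k\le n}\big(\tau(g_k)-\tau_0(g_k)\big)^2,\qquad \mathcal T_n=\frac1n\Fa+\Ia+\mo_p+U_n .$$
The four terms are non-negative, and lower semicontinuous on each compact set $\Sigma_C$. So $\mathcal T_n$ attains its minimum over $\Sigma$ at some $\tau_n$. Let $X$ have law $\tau_n$ and conjugate variable $\xi$, and put $r=DV(X)-\xi$.

By \eqref{defI} we have $\mathcal T_n=\frac1n\Fa+\Phi+G$, where $G=Q+\mo_p+U_n$. We may write $G=\varphi(\tau(P_1),\dots,\tau(P_l))$, with $\varphi$ a real polynomial and self-adjoint $P_k\in\Aa$ of degree at most $p$. Let $\Gamma=\sum_k\varphi'_k\,DP_k$, where the partial derivatives $\varphi'_k$ are evaluated at $\tau_n$. Then $\Gamma-pX^{p-1}$ has degree at most $2d$, so it is in $L^2$. Taylor's formula, H\"older's inequality and the identity $\tau(bS_icS_j)=1_{i=j}\tau(b)\tau(c)$ give
\begin{align*}
G(X+\eta h(X))&=G(X)+\eta\langle\Gamma,h\rangle+O(\eta^2),\\
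G(X+\sqrt sS)&=G(X)+\tfrac s2\dv_X\Gamma+O(s^{3/2}).
\end{align*}

{\it Step 2: The inequality at the minimizer.}
Compare $X$ with $X+\eta h(X)$, for both signs of $\eta$. By Lemma \ref{ent}(a) and \eqref{pushPhi},
\begin{equation}\label{EL}
\langle\Gamma+r/n,\,h\rangle=2\,\Ea(h)\qquad\text{for all }h\in\Rsa .
\end{equation}
Next compare $X$ with $X+\sqrt sS$. By Lemma \ref{ent}(b) and the identity $\ell_X(DV)=\langle r,DV\rangle$,
\begin{equation}\label{heat}
2\Lambda^2\le\dv_X\Gamma+\frac1n\big(\langle r,DV\rangle-2\rho\,\Fa(X)\big).
\end{equation}
In particular $\Lambda$ is finite. By Lemma \ref{fisher}, the left side of \eqref{EL} is at most $2\Lambda\|\partial h\|_2$ in absolute value. Lemma \ref{unb}(c) then gives $\mo_{2p-2}(X)<\infty$. So $\Gamma$ is in $L^2$, and $\dv_X\Gamma=\langle\Gamma,\xi\rangle$ by Lemma \ref{unb}(b).

We now insert in \eqref{EL} the sequence $h^{(k)}$ of Lemma \ref{fisher}, and obtain
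$$\langle\Gamma+r/n,\,\xi\rangle\le2\Lambda^2 .$$
When this is combined with \eqref{heat}, the terms involving $\Gamma$ cancel. What remains is
$$2\rho\,\Fa(\tau_n)\le\langle r,DV-\xi\rangle=\Ia(\tau_n).$$

{\it Step 3: Removal of the penalization.}
From $\mathcal T_n(\tau_n)\le\mathcal T_n(\tau_0)$ we get
$$\Ia(\tau_n)+\mo_p(\tau_n)+U_n(\tau_n)\le\Ia(\tau_0)+\mo_p(\tau_0)+\Fa(\tau_0)/n .$$
Thus $\tau_n\to\tau_0$ within some $\Sigma_C$. Since $\liminf\mo_p(\tau_n)\ge\mo_p(\tau_0)$, it follows that $\limsup\Ia(\tau_n)\le\Ia(\tau_0)$. By lower semicontinuity of $\Fa$ we conclude that $2\rho\Fa(\tau_0)\le\Ia(\tau_0)$.

{\it Step 4: The general case.}
Let $X$ have law $\tau_0$, with no assumption on $\Fa(X)$. By Lemma \ref{ent}(b) and Lemma \ref{fisher}, the previous steps apply to $X+\sqrt sS$ for small $s>0$. They give
$$2\rho\,\Fa(X+\sqrt sS)\le\Phi(X)+Q(X+\sqrt sS).$$
Let $s\to0$, using the continuity of $Q$ and the lower semicontinuity of $\Fa$.
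\hfill$\square$

\begin{cor}\label{unique}
There is exactly one solution $\tau_V$ in $\Sigma$. For every $P\in\Aa$, $\tr P(X)\to\tau_V(P)$ in probability under $\mu_V^N$, as $N\to\infty$ along all integers.
\end{cor}

\noindent{\bf Proof.}
Let $\tau\in\Sigma$ be a solution, so that $\Ia(\tau)=0$. Theorem \ref{freeLSI} remains true if $\Na$ is replaced by any infinite subset. By a diagonal argument, each such subset therefore carries a model $(\nu_N)$ of $\tau$ with $H(\nu_N)\to0$.

For self-adjoint $g\in\Ra$, the function $\tr g$ is invariant and Lipschitz, uniformly in $N$. Herbst's argument \cite{BGL} uses \eqref{LS} only for the invariant measures proportional to $e^{\lambda\tr g}\mu_V^N$. It gives
$$\mu^N_V\Big(\Big|\tr g-\int\tr g\,d\mu^N_V\Big|>\varepsilon\Big)\le2e^{-c(g,\varepsilon)N^2},\qquad N\in\Na .$$
For any event $\Omega$ we have $\nu_N(\Omega)\log(1/\mu_V^N(\Omega))\le N^2H(\nu_N)+\log2$. So the event above also has vanishing probability under $\nu_N$. Hence $\tau(g)$ is the limit of $\int\tr g\,d\mu_V^N$ along $\Na$, which proves uniqueness.

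Now consider the subsets of $\Sigma_C$ defined by finitely many conditions $|\ell(h)|\le\varepsilon$. They are compact, and their intersection is the set of solutions in $\Sigma_C$. By Lemma \ref{matrix}, each of them contains the law of the random tuple with $\mu_V^N$-probability at least $1-C'/C-o(1)$, where $C'$ depends only on $V$. For large $C$ they are non-empty, so a solution $\tau_V$ exists. By compactness, every neighbourhood of $\tau_V$ contains one of these sets. So the law converges to $\tau_V$ in probability. The moment bounds of Lemma \ref{matrix} and Lemma \ref{unb}(a) extend the convergence from $\Ra$ to $\Aa$.
\hfill$\square$

\section{Convergence to the stationary law and the associated von Neumann algebra}

The next result is a Talagrand inequality in which the coupling is realized inside $W^*(X)$.

\begin{theo}\label{ekeland}
Let $X$ have its law in $\Sigma$, with $\Fa(X)<\infty$, and let $0<\kappa<\sqrt{\rho/2}$. There is $Y\in L^2(W^*(X))^m$ with law $\tau_V$ such that $\kappa\|X-Y\|_2\le\sqrt{\Fa(X)}$.
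\end{theo}

\noindent{\bf Proof.}
Fix $L\ge\max\{\mo_p(X),\,m,\,2C_p/c_0\}$, with $C_p$ as in \eqref{lyap}. On the complete metric space of self-adjoint tuples in $L^2(W^*(X))^m$, define
$$\Ga(Y)=\Fa(Y)+\rho\,(\mo_p(Y)-L)_+^2 ,$$
with $\Ga(Y)=\infty$ if $\mo_p(Y)=\infty$. All these tuples are embeddable. Convergence in $L^2$ implies convergence in law, and $\mo_p$ is bounded on the sublevel sets of $\Ga$. Hence $\Ga$ is lower semicontinuous.

Ekeland's principle \cite{Ek}, applied to the non-negative function $\sqrt\Ga$, provides $Y$ such that
$$\sqrt{\Ga(Y)}+\kappa\|X-Y\|_2\le\sqrt{\Ga(X)},\qquad
\sqrt{\Ga(Y')}\ge\sqrt{\Ga(Y)}-\kappa\|Y'-Y\|_2\quad\text{for all }Y'.$$
Since $\Ga(X)=\Fa(X)$, it remains to identify the law of $Y$.

Take $Y'=Y+\eta h(Y)$ and let $\eta\to0$ from both sides. With $\lambda=2\rho p\,(\mo_p(Y)-L)_+$, Lemma \ref{ent}(a) gives
$$\big|\ell_Y(h)+\lambda\langle Y^{p-1},h\rangle\big|\le2\kappa\sqrt{\Ga(Y)}\,\|h\|_2\qquad\text{for all }h\in\Rsa .$$
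If $\lambda>0$, then $Y^{p-1}$ is in $L^2$ by Lemma \ref{unb}(c), because $|\dv_Yh|\le\sqrt m\|\partial h\|_2$. In all cases it follows that $Y$ has a conjugate variable $\xi$, and that $r=DV(Y)-\xi$ satisfies
$$\|r+\lambda Y^{p-1}\|_2^2\le4\kappa^2\Ga(Y).$$

If $\lambda>0$ we have $\mo_p(Y)>L$. Then $\|Y^{p-1}\|_2\ge1$, and $\langle r,Y^{p-1}\rangle=\ell_Y(Y^{p-1})\ge0$ by Lemma \ref{unb}(b) and \eqref{lyap}. So, whether or not $\lambda$ vanishes, Theorem \ref{freeLSI} gives
$$2\rho\,\Ga(Y)\le\|r\|_2^2+\lambda^2\le4\kappa^2\Ga(Y).$$
As $4\kappa^2<2\rho$, we get $\Ga(Y)=0$ and $r=0$. By Corollary \ref{unique}, $Y$ has law $\tau_V$.
\hfill$\square$\medskip

\noindent{\bf Proof of Theorem \ref{main1}.}
Existence and boundedness of $X_t$ were shown in Lemma \ref{diff}. By Lemma \ref{ent}(c), $\Fa(X_t)\le e^{-\rho(t-1)}\Fa(X_1)<\infty$ for $t\ge1$. Theorem \ref{ekeland} then provides $Y_t$. In particular, taking $X_0=0$, we see that $\tau_V$ is a limit of laws of uniformly bounded tuples. So it is the law of a bounded tuple, and $Y_t\in W^*(X_t)^m$. This proves (ii), and (i) now follows from Corollary \ref{unique}.
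\hfill$\square$\medskip

\noindent{\bf Proof of Theorem \ref{main2}.}
Theorems \ref{freeLSI} and \ref{ekeland} give \eqref{stab}. Applied to a standard semicircular tuple, for which $\xi=X$, this inequality shows that $\LF$ contains a tuple with law $\tau_V$. Hence $M_V\subset\LF$.

The quadratic potential satisfies \eqref{C} and \eqref{LS}, and its solution is the semicircular law. Apply \eqref{stab} for that potential to a tuple with law $\tau_V$, which is bounded, embeddable and has a conjugate variable. We obtain $\LF\subset M_V$.

Strong solidity \cite{OP} and the Haagerup property \cite{Ha} pass from $\LF$ to its subalgebras. Finally, a tuple of at least two variables with finite free Fisher information generates a II$_1$ factor \cite{Da}.
\hfill$\square$

\section{Projections in the $C^*$-algebra and connectivity of the spectra}

Let $Z$ have law $\tau_V$, and let $P$ be a self-adjoint $k\times k$ matrix of polynomials. For a self-adjoint $k\times k$ matrix $B$ over a tracial von Neumann algebra, write
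$$F_B(x)=(\Tr\otimes\tau)\big(1_{(-\infty,x]}(B)\big).$$

\begin{theo}\label{gap}
If $x_0\in\R$ is not in the spectrum of $P(Z)$, then $\alpha=F_{P(Z)}(x_0)$ is an integer.
\end{theo}

\noindent{\bf Proof.}
Fix $\gamma>0$ such that $[x_0-4\gamma,x_0+4\gamma]$ does not meet the spectrum. For $0\le\theta\le\half$ consider the embeddable algebra
$$\Ma_\theta=(M_V\oplus\C)*L(\mathbb F_\infty),$$
where $e=1\oplus0$ has trace $1-\theta$ and $e^\perp=1-e$ has trace $\theta$. For $\theta=0$ the summand $\C$ is absent. We identify $Z$ with $Z\oplus0$. We view $L(\mathbb F_\infty)$ as generated by a free Brownian motion and a standard semicircular tuple $S$ free from it.

Let $\tau_e$ be the normalized trace of $e\Ma_\theta e$. We use two standard facts about this corner \cite{Dy,VDN}. The algebras $M_V$ and $e\,W^*(e,L(\mathbb F_\infty))\,e$ are free. The compression by $e$ of a standard semicircular family in $L(\mathbb F_\infty)$ is a semicircular family of variance $1-\theta$.

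{\it Step 1: Adding rows and columns costs $O(\theta)$.}
Put $X^\theta_0=Z+S-eSe$. Let $g$ be a polynomial, and write $\partial_ig(X_0^\theta)=\sum b\otimes c$. Integration by parts in $S_i$ gives
$$\tau(S_i\,g(X_0^\theta))=\sum\big(\tau(b)\tau(c)-\tau(eb)\tau(ec)\big),\qquad \tau(eS_ie\,g(X_0^\theta))=0 .$$
In the corner, $eg(X_0^\theta)e$ is a polynomial in $Z$ with coefficients free from $Z$. Adjoining free coefficients does not change the conjugate variable \cite{V5}. Hence, with $D_iV(Z)$ computed in $M_V$,
$$\tau_e\big(D_iV(Z)\,eg(X_0^\theta)e\big)=\sum\tau_e(ebe)\,\tau_e(ece).$$
These identities show that $X_0^\theta$ has conjugate variable
$$(1-\theta)\,(DV(Z)\oplus0)+S-eSe .$$
We have $\|S-eSe\|_2=O(\sqrt\theta)$. The map $DV$ is Lipschitz for $\|\cdot\|_2$ on norm balls, and its value at $Z\oplus0$ is $DV(Z)\oplus DV(0)$. Therefore $\Ia(X_0^\theta)\le C\theta$.

{\it Step 2: Relaxation.}
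Let $X^\theta_t$ solve \eqref{sde} in $\Ma_\theta$, starting from $X_0^\theta$. By Lemma \ref{diff} its norm is bounded uniformly in $t$ and $\theta$. By Theorem \ref{freeLSI} and Lemma \ref{ent}(c), $\Fa(X^\theta_t)\le C\theta e^{-\rho t}$. Theorem \ref{ekeland} gives a tuple $Y$ in $\Ma_\theta$, with law $\tau_V$, such that
$$\|P(X_t^\theta)-P(Y)\|_2^2\le C\theta e^{-\rho t}.$$
For $\theta=0$ it shows that $X^0_t$ itself has law $\tau_V$.

Let $|x-x_0|\le3\gamma$. The meet of the projections $1_{(-\infty,x]}(P(X^\theta_t))$ and $1_{[x_0+4\gamma,\infty)}(P(Y))$ has trace at least $F_{P(X_t^\theta)}(x)-\alpha$. The compression of $P(Y)-P(X_t^\theta)$ to this meet is at least $\gamma$. Together with the symmetric argument, this yields
\begin{equation}\label{count}
|F_{P(X^\theta_t)}(x)-\alpha|\le C_1\theta e^{-\rho t}\qquad\text{for }|x-x_0|\le3\gamma ,
\end{equation}
where $C_1$ depends neither on $t$ nor on $\theta$.

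{\it Step 3: Polynomial approximation.}
Fix $t$. Apply the Euler scheme to the equation with the truncated drift $\beta$ of Lemma \ref{ent}, and approximate $\beta$ by polynomials. In this way $P(X_t^\theta)$ is approximated in norm, uniformly in $\theta$, by a self-adjoint matrix polynomial $\tilde P(Z,e,s)$. Here $s=(s_1,\dots,s_n)$ is a standard semicircular family, made of $S$ and of normalized Brownian increments.

Put $\hat s=s/\sqrt{1-\theta}$ and $B_\theta=\tilde P(Z,e,\hat s)$. We can choose $\tilde P$ so that $\|P(X^\theta_t)-B_\theta\|\le\gamma$ for all small $\theta\ge0$. Let $I_0=[x_0-2\gamma,x_0+2\gamma]$. Then $B_0$ has no spectrum in $I_0$, and by \eqref{count}
\begin{equation}\label{count2}
F_{B_0}=\alpha,\qquad |F_{B_\theta}-\alpha|\le C_1\theta e^{-\rho t}\qquad\text{on }I_0 .
\end{equation}

Write $1=e+e^\perp$ and $\hat s_j=s_j'+c_j+c_j^*+u_j$, where
$$s_j'=e\hat s_je,\qquad c_j=e\hat s_je^\perp,\qquad u_j=e^\perp\hat s_je^\perp .$$
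Call the letters $Z_i,e,s'_j$ \emph{large}, and the letters $e^\perp,c_j,c_j^*,u_j$ \emph{small}. Expand $B_\theta$ into words in these letters. The coefficients do not depend on $\theta$. Let $B'_\theta$ be the sum of the terms with no small letter.

Under $\tau_e$ the family $(Z,s')$ has the same law as $(Z,s)$ in $\Ma_0$. Hence $F_{B'_\theta}=(1-\theta)F_{B_0}+k\theta1_{[0,\infty)}$. For $\theta>0$ define
$$\sigma_\theta=\theta^{-1}\big(F_{B'_\theta}-F_{B_\theta}\big).$$
The rank of $B_\theta-B_\theta'$ is $O(\theta)$. So the functions $\sigma_\theta$ are uniformly bounded, and they are supported in a fixed compact set. By \eqref{count2},
\begin{equation}\label{shift}
\big|\sigma_\theta+\alpha-k1_{[0,\infty)}\big|\le C_1e^{-\rho t}\qquad\text{on }I_0 .
\end{equation}
For every polynomial $f$ in one variable,
\begin{equation}\label{trace}
\int f'(x)\,\sigma_\theta(x)\,dx=\theta^{-1}(\Tr\otimes\tau)\big(f(B_\theta)-f(B'_\theta)\big).
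\end{equation}

{\it Step 4: The limit $\theta\to0$ is a finite rank perturbation.}
Let $\mathcal H=L^2(\Ma_0)^{\oplus n}\oplus\C\omega$, with $\omega$ a unit vector, and let $\Omega_j$ be the trace vector of the $j$-th summand. We represent the letters on $\mathcal H$ as follows. The operators $\pi(Z_i),\pi(e),\pi(s'_j)$ vanish on $\omega$, and act on each $L^2(\Ma_0)$ as left multiplication by $Z_i,1,s_j$ respectively. For the small letters we set
$$\pi(e^\perp)=\omega\omega^*,\qquad \pi(c_j)=\Omega_j\omega^*,\qquad \pi(c_j^*)=\omega\Omega_j^*,\qquad \pi(u_j)=0 .$$
We claim that every word $w$ containing a small letter satisfies
\begin{equation}\label{words}
\lim_{\theta\to0}\theta^{-1}\tau(w)=\Tr\pi(w).
\end{equation}
Since $\|u_j\|=O(\sqrt\theta)$, this is clear if $w$ contains some $u_j$. Otherwise both sides vanish unless the supports $e,e^\perp$ of the letters match cyclically. In that case $w$ is cyclically equivalent to $e^\perp$, or to a product of factors $c_i^*yc_j$ with $y$ a word in the large letters. We have $\pi(c_i^*yc_j)=1_{i=j}\tau_e(y)\,\omega\omega^*$, where $\tau_e(y)$ does not depend on $\theta$. So it suffices to prove that
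\begin{equation}\label{fock}
\|c_i^*yc_j-1_{i=j}\tau_e(y)\,e^\perp\|=O(\sqrt\theta).
\end{equation}

To this end, realize $s_j=l_j+l_j^*$ on the full Fock space over $\mathcal B=M_V\oplus\C$, so that $l_i^*bl_j=1_{i=j}\tau(b)$ for $b\in\mathcal B$ \cite{Sh2}. Then $\|l_j^*e^\perp\|=\sqrt\theta$, and therefore
$$c_i^*yc_j=(1-\theta)^{-1}e^\perp l_i^*\,y\,l_je^\perp+O(\sqrt\theta).$$
Put $y$ in normal order. It becomes the sum of an element $y_0\in\mathcal B$ with $\tau(y_0)=\tau(y)$, and of terms which begin with $b\,l_{j'}e$ or end with $e\,l_{j'}^*b$, for some $b\in\mathcal B$. These terms do not contribute, because $e^\perp l_i^*b\,l_{j'}e$ is a multiple of $e^\perp e=0$. So $e^\perp l_i^*yl_je^\perp=1_{i=j}\tau(y)e^\perp$. This proves \eqref{fock}, and hence \eqref{words}.

{\it Step 5: Conclusion.}
Apply $\pi$ to the expansions of $B_\theta$ and $B'_\theta$. We obtain bounded self-adjoint operators $T$ and $T'$ on $\mathcal H^k$ whose difference has finite rank. The operator $T'$ is the direct sum of $n$ copies of $B_0$ and of the zero operator on $\C^k$. Its essential spectrum therefore avoids $I_0$.

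By Krein's theorem on the spectral shift function \cite[Chapter 8]{Ya}, there is a compactly supported $\sigma\in L^1(\R)$ such that $\Tr(f(T)-f(T'))=\int f'\sigma$ for all polynomials $f$. Moreover $\sigma$ is integer-valued almost everywhere off the essential spectrum of $T'$.

By \eqref{trace} and \eqref{words}, $\int f'\sigma_\theta\to\int f'\sigma$ for all polynomials $f$. So $\sigma_\theta\to\sigma$ weakly, and \eqref{shift} holds almost everywhere on $I_0$ with $\sigma$ in place of $\sigma_\theta$. Hence $\alpha$ is within $C_1e^{-\rho t}$ of an integer. Since $t$ is arbitrary, $\alpha$ is an integer.
\hfill$\square$\medskip

\noindent{\bf Proof of Theorem \ref{main3} and Corollary \ref{conn}.}
A projection in $M_k(A_V)$ is a norm limit of self-adjoint matrices $P(Z)$. When $P(Z)$ is close enough, $\half$ is not in its spectrum, and $1_{(1/2,\infty)}(P(Z))$ is unitarily equivalent to the given projection. Its trace is an integer by Theorem \ref{gap}.

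The trace is faithful on $A_V$, so the only projections there are $0$ and $1$. An element with disconnected spectrum would give a non-trivial Riesz idempotent, and in a $C^*$-algebra every idempotent is similar to a projection. So all spectra are connected. For self-adjoint $P$, the limiting spectral measure is that of $P(Z)$ by Theorem \ref{main1}. By faithfulness, its support is the spectrum of $P(Z)$.
\hfill$\square$

\end{document}
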